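\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\def\XX{\langle X,X\rangle}
\def\XXhat{\widehat{\langle X,X\rangle}{}^{(n)}}
\def\cX{{\mathcal X}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\ii{\mathrm{i}}
\def\eps{\epsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Asymptotic Normality of Multi-Scale Realized Volatility:\\ An Elementary Approach}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Multi-scale realized volatility (MSRV) estimates integrated volatility from noisy prices at the optimal rate $n^{-1/4}$. We give a short, self-contained proof of its stable central limit theorem, under hypotheses no stronger than those of \citet{zhang06}. Apart from an end effect, the error is a sum over pairs of nearby observations. One moment inequality for such sums reduces the problem to nonrandom volatility and independent blocks, and Lindeberg's theorem finishes the proof. The argument also shows that the variance formula in the original theorem is too large for some of the irregular grids which that theorem admits. We give a formula valid for all of them, and we determine exactly when the original one is correct.

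\medskip
{\it Some key words and phrases}: irregular sampling, It\^o process, microstructure noise, quadratic form, realized volatility, stable convergence
\end{abstract}

\section{Introduction}

Our subject is the central limit theorem for multi-scale realized volatility, and how little is needed to prove it.

A latent log price follows $dX_t=\mu_t\,dt+\sigma_t\,dB_t$. At times $0=t_0<t_1<\dots<t_n=T$, which depend on $n$, one records
\[
Y_j=X_{t_j}+\eps_j .
\]
The target is $\XX=\int_0^T\sigma_t^2\,dt$. The MSRV estimator of \citet{zhang06} is
\begin{equation}\label{eq:msrv}
\XXhat=\sum_{i=1}^{M}\alpha_i[Y,Y]^{(i)},\qquad
[Y,Y]^{(i)}=\frac1i\sum_{j=i}^n(Y_j-Y_{j-i})^2 ,
\end{equation}
with $M$ of order $n^{1/2}$. It improves the rate $n^{-1/6}$ of the two scales estimator of \citet{zma05} to $n^{-1/4}$, which is optimal by \citet{gj01}. The main result of \citet{zhang06}, Theorem~4,\footnote{Numbers refer to the version of that paper dated December 29, 2005.} asserts that
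\[
Z_n=n^{1/4}\big(\XXhat-\XX\big)
\]
converges stably in law to a mixed normal variable with an explicit variance $\nu_h^2$.

The existing proofs that we know of go through limit theory for martingales. Zhang treats the noise, discretization, cross and end terms separately, and then their joint law. Her discretization term requires a time change, the limit theorems of \citet{zma05}, and a passage from finitely many scales to $M$ scales. \citet{bibinger12} builds on the stable limit theorem of \citet{jacod97}. A further route is to use the theory of realized kernels \citep{bnhls08} together with the asymptotic equivalence of the two estimators, proved by \citet{bm16}. The last paper assumes that $\sigma$ is an It\^o semimartingale and that the noise has eight moments.

In this paper, the only limit theorem used is Lindeberg's, for independent summands. The noise, discretization and cross terms are handled together. No law of large numbers for conditional variances is needed, because the only variance to be computed is that of a quadratic form in independent variables.

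One point must be made at the outset: Zhang's statement is not true for every grid it admits. Its variance is too large when, for instance, short and long spacings alternate (Example~\ref{ex:alt}). We therefore prove the limit theorem for all of her grids with the correct variance (Theorem~\ref{th:clt}). We then deduce her statement in every case in which it is true (Theorem~\ref{th:zhang}).

The individual devices are not new. The kernel $k$ with $k''=h$ comes from the comparison with realized kernels in \citet{bnhls08} and \citet{bm16}. Removing the drift by a change of measure follows \citet{rootzen80} and \citet{zhang06}. Blocking is Bernstein's method; see \citet{hr48}, and \citet{jlmpv09} for noisy high frequency data. Deriving a stable limit by freezing a random weight on a fixed partition is familiar from, for example, \citet{cnw06} and \citet{cnp14}. Finally, \citet{bm16} already describe the discretization variance by local averages of products of spacings, and \citet{koike13} uses expected durations for pre-averaging estimators. Our contribution is the short proof assembled from these devices, together with the example and the criterion in Section~\ref{sec:times}, which we have not seen stated before.

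Section~\ref{sec:weights} specifies the weights, and Section~\ref{sec:pairs} explains the idea of the proof. The limit theorem is in Section~\ref{sec:clt}, and Section~\ref{sec:times} compares it with the original. All proofs are collected in Section~\ref{sec:proofs}.

The following assumptions are in force throughout.

\begin{assumption}\label{a:X}
(The latent process.) $B$ is a Brownian motion for a filtration $(\cX_t)$, to which $X$ is adapted. The processes $\mu$ and $\sigma$ are adapted and continuous, and $\mu$, $\sigma$ and $1/\sigma$ are bounded.\footnote{Zhang says ``bounded above'', and uses the bound on $\mu$ in both directions. The one-sided reading is covered too: a continuous $\mu$ equals a bounded truncation of itself outside an event of arbitrarily small probability, and none of the variances below involves $\mu$.} We write $\cX=\cX_T$.
\end{assumption}

\begin{assumption}\label{a:noise}
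(The noise.) The $\eps_j$ are independent copies of a variable $\eps$ with $E\eps=0$ and $E\eps^4<\infty$, and they are independent of $\cX$. We write $\omega^2=E\eps^2$.
\end{assumption}

\begin{assumption}\label{a:grid}
(Times and scales.) The $t_j$ are nonrandom, the spacings $\Delta_j=t_j-t_{j-1}$ satisfy $\max_j\Delta_j=O(1/n)$, and $M/n^{1/2}\to c\in(0,\infty)$.
\end{assumption}

Zhang also requires the filtration to be generated by a continuous local martingale and an initial $\sigma$-field. This is not needed here.

\section{A Class of Weights}\label{sec:weights}

As in \citet{zhang06}, the weights in \eqref{eq:msrv} are
\[
\alpha_1=a_1+\frac2{n+1},\qquad \alpha_2=a_2-\frac2{n+1},\qquad \alpha_i=a_i\quad(i\ge3).
\]
The $a_i$ are always taken to satisfy the following.

\begin{condition}\label{c:w}
Uniformly in $1\le i\le M$,
\[
\frac{a_i}{i}=\frac1{M^2}\Big\{h\Big(\frac iM\Big)+\frac1M\,h_1\Big(\frac iM\Big)+O(M^{-2})\Big\},
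\]
where $h\in C^2[0,1]$, $h_1\in C^1[0,1]$, and
\[
\int_0^1xh(x)\,dx=1,\qquad \int_0^1h(x)\,dx=0,\qquad \int_0^1h_1(x)\,dx+\frac{h(1)-h(0)}2=0 .
\]
\end{condition}

This includes all the weights allowed in Zhang's Theorems 2 and 4. Define
\[
k(x)=\int_x^1(y-x)h(y)\,dy,\qquad I_0=\int_0^1k^2,\qquad I_1=\int_0^1(k')^2,\qquad I_2=\int_0^1h^2 .
\]
Note that $k(0)=1$, so $I_0>0$. The discrete counterparts of $h$, $-k'$ and $k$ are
\[
b_i=\frac{\alpha_i}{i}\quad(b_i=0\text{ for }i>M),\qquad g_r=\sum_{i>r}b_i,\qquad k_r=\sum_{i>r}(i-r)b_i .
\]
Condition~\ref{c:w} gives $b_i=O(M^{-2})$ for all $i$, and $M^2b_i=h(i/M)+O(M^{-1})$ for $3\le i\le M$. Riemann sums then give, uniformly in $0\le r\le M$,
\begin{equation}\label{eq:riemann}
Mg_r=-k'(r/M)+O(M^{-1}),\qquad k_r=k(r/M)+O(M^{-1}).
\end{equation}
By the trapezoidal rule and the last two identities of Condition~\ref{c:w}, $\sum_i a_i/i=O(M^{-3})$. Hence $g_0=1/(n+1)+O(M^{-3})$, and
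\begin{equation}\label{eq:bias}
(n+1)g_0=1+O(n^{-1/2}),\qquad \sum_{r\ge0}g_r=k_0=1+O(n^{-1/2}).
\end{equation}

\section{Motivation: The Error as a Sum over Pairs}\label{sec:pairs}

Suppose in this section that $\mu=0$. Put $t_j=0$ for $j<0$ and $t_j=T$ for $j>n$, and set
\[
x_j=\int_{t_{j-1}}^{t_j}\sigma_t\,dB_t,\qquad v_j=\int_{t_{j-1}}^{t_j}\sigma_t^2\,dt .
\]
Thus $\Delta_j$, $x_j$ and $v_j$ vanish unless $1\le j\le n$. We place return and noise on the same scale by writing, for $0\le j\le n$ and $r\ge1$,
\[
\xi_j=\begin{pmatrix}n^{1/2}x_j\\ \eps_j\end{pmatrix},\qquad
A_r=2n^{1/4}\begin{pmatrix}n^{-1}k_r& n^{-1/2}g_r\\ -n^{-1/2}g_{r-1}&-b_r\end{pmatrix}.
\]
All four entries of $A_r$ are $O(n^{-3/4})$, uniformly in $r$, and $A_r=0$ for $r>M$. A {\it pair} will mean indices $0\le l<j\le n$ with $j-l\le M$. For a set $\cP$ of pairs, let
\[
Q_n(\cP)=\sum_{(l,j)\in\cP}\xi_l^{\top}A_{j-l}\,\xi_j ,
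\]
and let $Q_n$ be the sum over all pairs. The end effect is
\[
W_n=-n^{1/4}\sum_{r=0}^{M-1}g_r\big(\eps_r^2+\eps_{n-r}^2-2\omega^2\big).
\]

\begin{proposition}\label{p:decomp}
(Decomposition of the error.) If $\mu=0$, then $Z_n=Q_n+W_n+O_p(n^{-1/4})$.
\end{proposition}

The definition of $Q_n$ makes sense for any bounded progressively measurable $\sigma$. We write $Q_n[\sigma]$ when the dependence matters, and $\|\cdot\|_p$ for the $L^p$ norm.

\begin{proposition}\label{p:moment}
(The moment inequality.) Let $\sigma$ and $\sigma'$ be progressively measurable, and bounded by a given constant. There is a constant $C$, free of $n$, $\cP$ and $\delta$, such that
\begin{align}
\|Q_n(\cP)\|_4^2&\le C\,|\cP|\,n^{-3/2},\label{eq:count}\\
\|Q_n[\sigma]-Q_n[\sigma']\|_4&\le C\delta\qquad\text{if }|\sigma-\sigma'|\le\delta\text{ everywhere.}\label{eq:lip}
\end{align}
\end{proposition}

These two bounds carry the proof. By \eqref{eq:lip}, $\sigma$ may be replaced by a step process with finitely many paths, at a cost which is uniform in $n$. The paths can be taken one at a time, so $\sigma$ is in effect nonrandom, and then the $\xi_j$ are independent. By \eqref{eq:count}, any $o(n^{3/2})$ pairs may be discarded. Discarding those which straddle the boundaries of long blocks leaves a sum of independent variables, and \eqref{eq:count} also verifies Lyapunov's condition for that sum.

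\section{Overall Asymptotics for the Estimator}\label{sec:clt}

We return to general $\mu$. The grid enters the limit through
\begin{equation}\label{eq:etan}
\eta_n^2=\frac nT\sum_{r=1}^Mp_r\sum_jv_jv_{j-r},\qquad p_r=\frac{k(r/M)^2}{\sum_{s=1}^Mk(s/M)^2},
\end{equation}
which is bounded by a constant. Define
\begin{equation}\label{eq:V}
V(y)=4cT I_0\,y+8c^{-1}I_1\omega^2\XX+2c^{-1}I_1\Var(\eps^2)+4c^{-3}I_2\omega^4,
\qquad \nu_n^2=V(\eta_n^2).
\end{equation}
Below, $Z$ is standard normal and independent of $\cX$. Stable convergence of $Z_n$ to $\nu Z$ \citep{renyi63} means that $E[1_A\varphi(Z_n)]\to E[1_A\varphi(\nu Z)]$ for all $A\in\cX$ and all bounded continuous $\varphi$.

\begin{theorem}\label{th:clt}
(CLT for the MSRV.) Under Assumptions \ref{a:X}--\ref{a:grid} and Condition~\ref{c:w}, for every real $u$ and every integrable $\cX$-measurable $U$,
\begin{equation}\label{eq:main}
E\Big[U\big(e^{\ii uZ_n}-e^{-u^2\nu_n^2/2}\big)\Big]\to0 .
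\end{equation}
In particular, if $\eta_n^2\to\eta_\infty^2$ in probability, then $Z_n\to V(\eta_\infty^2)^{1/2}Z$ stably in law.
\end{theorem}

\begin{remark}
By continuity of $\sigma$, almost surely,
\[
\eta_n^2=\frac nT\sum_j\sigma_{t_j}^4\,\Delta_j\sum_{r=1}^Mp_r\Delta_{j-r}+o(1).
\]
The sum is the integral of $\sigma^4$ against a nonrandom measure of bounded mass. Every subsequence therefore has a further subsequence along which $\eta_n^2$ converges almost surely. If $\omega>0$, then $\nu_n$ is bounded away from zero, and it follows that $Z_n/\nu_n\to Z$ stably in law for every grid satisfying Assumption~\ref{a:grid}.
\end{remark}

\section{The Role of the Observation Times}\label{sec:times}

Zhang assumes in addition that the asymptotic quadratic variation of time,
\[
H(t)=\lim_{n\to\infty}\frac nT\sum_{t_j\le t}\Delta_j^2 ,
\]
exists and is continuously differentiable, with $\min H'>0$. Her variance is
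\[
\nu_h^2=V(\eta^2),\qquad \eta^2=\int_0^TH'(t)\sigma_t^4\,dt .
\]
To match this with her display, note that by Fubini's theorem
\begin{align*}
I_0&=\frac13\int_0^1\!\!\int_0^xh(x)h(y)\,y^2(3x-y)\,dy\,dx,\\
I_1&=\int_0^1\!\!\int_0^1h(x)h(y)\min(x,y)\,dx\,dy=2\int_0^1\!\!\int_0^yx\,h(x)h(y)\,dx\,dy .
\end{align*}
For $h(x)=12(x-\frac12)$, one has $(I_0,I_1,I_2)=(\frac{13}{35},\frac65,12)$.

The function $H$ is built from squares of spacings, whereas \eqref{eq:etan} involves products of different spacings. The discrepancy is measured by
\[
d_n(r)=\Big\{n\sum_{j\in\mathbb Z}(\Delta_j-\Delta_{j-r})^2\Big\}^{1/2}.
\]

\begin{theorem}\label{th:zhang}
(The original form of the CLT.) Make the assumptions of Theorem~\ref{th:clt}, and let $H$ be as above. Then $\nu_n^2\le\nu_h^2+o(1)$ almost surely. Moreover,
\[
n^{1/4}\big(\XXhat-\XX\big)\to\nu_hZ\quad\text{stably in law}
\]
if and only if
\begin{equation}\label{eq:R}
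\max_{1\le r\le M}d_n(r)\to0 .
\end{equation}
A sufficient condition for \eqref{eq:R} is $\int_0^Tdt/H'(t)=T$.
\end{theorem}

Condition \eqref{eq:R} plainly holds for equidistant times, and for $t_j=F(j/n)$ with $F$ continuously differentiable. It does not follow from the hypotheses on $H$.

\begin{example}\label{ex:alt}
Let $T=1$, $X=B$ and $0<\theta<1$. Take $t_j=(j+\theta)/n$ for odd $j<n$, and $t_j=j/n$ for the other $0\le j\le n$. The spacings alternate between $(1+\theta)/n$ and $(1-\theta)/n$, except possibly the last. Thus $H(t)=(1+\theta^2)t$, all of Zhang's hypotheses hold, and $\eta^2=1+\theta^2$. On the other hand,
\[
n\sum_j\Delta_j\Delta_{j-r}=1+(-1)^r\theta^2+O(M/n)\qquad(1\le r\le M),
\]
and $\sum_r(-1)^rp_r=O(1/M)$ because $k$ is Lipschitz. Hence $\eta_n^2\to1$. By Theorem~\ref{th:clt}, the limit variance is the same as for equidistant times, and $\nu_h^2$ exceeds it by $4cI_0\theta^2>0$.
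\end{example}

\begin{remark}
The proof of Theorem~3 in \citet{zhang06} begins with the time change $G(t)=\int_0^tds/H'(s)$, which is meant to achieve $\sum_j\{G(t_j)-G(t_{j-1})-T/n\}^2=o(1/n)$. By \eqref{eq:HH} below, $n/T$ times this sum tends to $T-G(T)$. The reduction therefore works exactly when $\int_0^Tdt/H'(t)=T$. Theorem~\ref{th:zhang} covers all such grids.
\end{remark}

\section{Conclusion}

The stable central limit theorem for the MSRV follows from an algebraic identity, a fourth moment bound and Lindeberg's theorem. The volatility need only be continuous, and the noise need only have four moments. The variance depends on the grid through moving averages of the spacings. The quadratic variation of time gives the correct variance precisely under \eqref{eq:R}, and it can never give too small a value.

\section{Proofs of Results}\label{sec:proofs}

Throughout, $n$ is large, and $C$ denotes constants which do not depend on $n$. Besides elementary properties of the It\^o integral, we use three classical facts; see \citet{hh80} and \citet{ks91}.

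\begin{itemize}
\item {\it Burkholder's inequality.} Martingale differences $\zeta_j$ satisfy $\|\sum\zeta_j\|_4^2\le C\|\sum\zeta_j^2\|_2\le C\sum\|\zeta_j\|_4^2$. In continuous time, $E[(\int_s^t\phi\,dB)^4\mid\cX_s]\le CK^4(t-s)^2$ for progressively measurable $\phi$ with $|\phi|\le K$.
\item {\it Girsanov's theorem.} For bounded progressively measurable $\phi$, the process $B_t+\int_0^t\phi_s\,ds$ is an $(\cX_t)$-Brownian motion on $[0,T]$ under an equivalent probability with $\cX$-measurable density.
\item {\it Lindeberg's theorem.} For each $n$, let the $\zeta_{n,m}$ be independent and centered, with total variance $s_n^2=O(1)$. If $\sum_mE[\zeta_{n,m}^2;|\zeta_{n,m}|>\delta]\to0$ for each $\delta>0$, then $E\exp(\ii\sum_m\zeta_{n,m})-e^{-s_n^2/2}\to0$.
\end{itemize}

\subsection{Proof of Proposition \ref{p:decomp}.}

Put $\eps_j=0$ outside $0\le j\le n$, so that $Y_j=X_{t_j}+\eps_j$ is defined for all integers $j$. Then
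\[
i\,[Y,Y]^{(i)}=\sum_{j\in\mathbb Z}(Y_j-Y_{j-i})^2-\sum_{r=0}^{i-1}\big\{(Y_r-X_0)^2+(Y_{n-r}-X_T)^2\big\}.
\]
On expanding the square and shifting indices, the sum over $\mathbb Z$ becomes
\[
\sum_{l,j}(i-|j-l|)^+x_lx_j+2\sum_j\eps_j\sum_{r=0}^{i-1}(x_{j-r}-x_{j+r+1})+2\sum_j\eps_j(\eps_j-\eps_{j-i}).
\]
Multiply by $b_i$ and sum over $i$. The products with two different indices make up $n^{-1/4}Q_n$, so that, exactly,
\[
\XXhat=n^{-1/4}Q_n+k_0\sum_jx_j^2+2g_0\sum_j\eps_j(\eps_j+x_j)-\sum_{r=0}^{M-1}g_r\big\{(Y_r-X_0)^2+(Y_{n-r}-X_T)^2\big\}.
\]
We evaluate the three sums up to $O_p(n^{-1/2})$, using \eqref{eq:bias} each time.

The $x_j^2-v_j$ are martingale differences with variances $O(n^{-2})$, so the first sum contributes $\XX$. The $\eps_j(\eps_j+x_j)-\omega^2$, $0\le j\le n$, are centered and uncorrelated with bounded variances, so the second contributes $2\omega^2$.

In the third sum, $g_r=O(1/M)$ and $E(X_{t_r}-X_0)^2=O(M/n)$. Hence
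\[
\Big\|\sum_rg_r(X_{t_r}-X_0)^2\Big\|_1+\Big\|\sum_rg_r(X_{t_r}-X_0)\eps_r\Big\|_2=O(n^{-1/2}),
\]
and likewise at the other end. The braces can thus be replaced by $\eps_r^2+\eps_{n-r}^2$, and this sum, with its sign, contributes $n^{-1/4}W_n-2\omega^2$. Adding the three contributions gives the result. \qed

\subsection{Proof of Proposition \ref{p:moment}.}

Let $\cF_j$ be generated by $\cX_{t_j}$ and $\eps_0,\dots,\eps_j$. Let $(y_j)$ and $(z_j)$ be real $(\cF_j)$-martingale differences whose conditional fourth moments are at most the constants $\beta^4$ and $\gamma^4$, respectively. For nonrandom $\lambda_{lj}$, two applications of Burkholder's inequality give
\begin{equation}\label{eq:twice}
\Big\|\sum_jz_j\sum_{l<j}\lambda_{lj}y_l\Big\|_4^2\le C\gamma^2\sum_j\Big\|\sum_{l<j}\lambda_{lj}y_l\Big\|_4^2\le C\beta^2\gamma^2\sum_{l<j}\lambda_{lj}^2 .
\end{equation}
Both coordinates of $\xi_j$ are martingale differences with bounded conditional fourth moments, and the entries of $A_r$ are $O(n^{-3/4})$. Applying \eqref{eq:twice} to each of the four entries gives \eqref{eq:count}.

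Now let $\xi_j'$ be formed from $\sigma'$, and write
\[
\xi_l^\top A_{j-l}\xi_j-\xi_l'^{\top}A_{j-l}\xi_j'=(\xi_l-\xi_l')^\top A_{j-l}\xi_j+\xi_l'^{\top}A_{j-l}(\xi_j-\xi_j').
\]
The conditional fourth moments of $\xi_j-\xi_j'$ are at most $C\delta^4$, and there are $O(n^{3/2})$ pairs. Thus \eqref{eq:twice} also gives \eqref{eq:lip}. \qed

\subsection{Proof of Theorem \ref{th:clt}.}

The last assertion follows from \eqref{eq:main} with $U=1_A$ and L\'evy's continuity theorem. The difference multiplying $U$ in \eqref{eq:main} is bounded by 2, so it is enough to prove \eqref{eq:main} for a family of $U$ whose span is dense in $L^1$.

An equivalent change of measure with $\cX$-measurable density preserves Assumption~\ref{a:noise}. It also preserves \eqref{eq:main}, since the density can be absorbed into $U$. By Girsanov's theorem with $\phi=\mu/\sigma$, we may therefore take $\mu=0$. By Proposition~\ref{p:decomp}, we may then replace $Z_n$ by $S_n=Q_n+W_n$. Both $S_n$ and $\nu_n$ are defined for any bounded progressively measurable $\sigma$, and we prove \eqref{eq:main} for $S_n$ in two stages.

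\medskip
{\it Nonrandom volatility.} Let $\sigma$ be a bounded nonrandom function. The variables $x_j$ and $\eps_j$ are now all independent and centered, so distinct products in $Q_n$ are orthogonal, and
\[
\Var Q_n=4n^{1/2}\sum_{r=1}^M\sum_{j=r}^n\big\{k_r^2\,v_jv_{j-r}+\omega^2(g_r^2v_{j-r}+g_{r-1}^2v_j)+\omega^4b_r^2\big\}.
\]
Also, $\Var W_n=2n^{1/2}\Var(\eps^2)\sum_{r\ge0}g_r^2$. By Section~\ref{sec:weights},
\[
k_r^2=MI_0\,p_r+O(M^{-1}),\qquad M\sum_rg_r^2\to I_1,\qquad M^3\sum_rb_r^2\to I_2 .
\]
Since $v_j=O(1/n)$, the sums $\sum_{j=r}^nv_j$ and $\sum_{j=r}^nv_{j-r}$ both equal $\XX+O(M/n)$. Substituting, we get
\begin{equation}\label{eq:var}
\Var Q_n+\Var W_n=\nu_n^2+o(1).
\end{equation}

Because $S_n$ is a function of $B$ and the noise, and the noise is independent of $\cX$, we may replace $U$ by $E(U\mid B)$. It is then enough to take $U=e^{\ii N}$ with $N=\int_0^Tf\,dB$, for nonrandom step functions $f$. Indeed, by uniqueness of Fourier transforms, these variables span a dense subspace of the integrable functions of $B$.

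Cut $\{M,\dots,n-M\}$ into $O(n^{1/4})$ blocks $J_m$ of consecutive integers, each of length at most $n^{3/4}$. Let $\cP_m$ be the set of pairs with both indices in $J_m$, and let $N_m=\sum_{j\in J_m}\int_{t_{j-1}}^{t_j}f\,dB$. Each block boundary, and each end of the sample, accounts for $O(M^2)$ pairs lying in no $\cP_m$. There are thus $O(n^{5/4})$ such pairs in all, and by \eqref{eq:count} their sum tends to zero in $L^2$. So does $N-\sum_mN_m$. Therefore, up to an error which vanishes in $L^2$,
\[
N+uS_n\quad\text{equals}\quad\sum_m\big\{N_m+uQ_n(\cP_m)\big\}+uW_n .
\]
The terms in braces and the $2M$ summands of $W_n$ are independent and centered. The variables $N_m$ and $Q_n(\cP_m)$ are uncorrelated: in the product of $\xi_l^\top A_{j-l}\xi_j$ with the integral of $f$ over a single sampling interval, at least one of $\xi_l$ and $\xi_j$ is independent of the other factors. By \eqref{eq:var}, the total variance is $\int_0^Tf^2+u^2\nu_n^2+o(1)$.

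Since $|\cP_m|\le n^{3/4}M$, inequality \eqref{eq:count} shows that each term in braces has fourth moment $O(n^{-1/2})$. These moments add up to $O(n^{-1/4})$, which gives Lindeberg's condition for those terms. The summands of $W_n$ satisfy it too, being $O(n^{1/2})$ copies of the square integrable variable $\eps^2-\omega^2$, with coefficients $O(n^{-1/4})$. Lindeberg's theorem now yields
\[
Ee^{\ii(N+uS_n)}-Ee^{\ii N}\,e^{-u^2\nu_n^2/2}\to0,
\]
which is \eqref{eq:main} for $U=e^{\ii N}$.

\medskip
{\it Random volatility.} Let $\sigma$ be as in Assumption~\ref{a:X}, and let $|U|\le1$ and $0<\delta<1$. Choose a nonrandom partition of $[0,T]$ so fine that, on an event $\Omega_\delta$ of probability at least $1-\delta$, the oscillation of $\sigma$ over every cell is at most $\delta/2$. On each cell, let $\sigma'$ be the value of $\sigma$ at the left endpoint, rounded toward zero to a multiple of $\delta/2$.

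The process $\sigma'$ is adapted, and it has only finitely many paths $s$. The integral of a step process is a finite sum, so on the event $\{\sigma'=s\}\in\cX$ we have $S_n[\sigma']=S_n[s]$ and $\nu_n[\sigma']=\nu_n[s]$. Apply the first stage to each $s$, with $U1_{\{\sigma'=s\}}$ in place of $U$, and add. This proves \eqref{eq:main} for $\sigma'$.

Finally, let $\sigma''=\sigma'+\max\{-\delta,\min(\delta,\sigma-\sigma')\}$. Then $|\sigma''-\sigma'|\le\delta$ everywhere, so \eqref{eq:lip}, \eqref{eq:etan} and \eqref{eq:V} give
\[
\|S_n[\sigma'']-S_n[\sigma']\|_4\le C\delta,\qquad \big|\nu_n^2[\sigma'']-\nu_n^2[\sigma']\big|\le C\delta,
\]
with $C$ free of $\delta$. On $\Omega_\delta$ we have $\sigma''=\sigma$ throughout $[0,T]$, so the two stochastic integrals agree there almost surely. Hence, for $\sigma$ itself, the upper limit of the modulus of the left side of \eqref{eq:main} is at most $C(1+u^2)\delta$. Let $\delta\to0$. \qed

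\subsection{Proof of Theorem \ref{th:zhang}.}

Insert the identity $\sum_jv_jv_{j-r}=\sum_jv_j^2-\frac12\sum_j(v_j-v_{j-r})^2$ in \eqref{eq:etan}. By uniform continuity of the paths of $\sigma$, we have $v_{j-r}=\sigma_{t_j}^2\Delta_{j-r}+o(1/n)$ almost surely, uniformly in $j$ and $0\le r\le M$. The measures with mass $(n/T)\Delta_j^2$ at $t_j$ converge weakly to $dH$, so $(n/T)\sum_jv_j^2\to\eta^2$. Thus, almost surely,
\[
\eta^2-\eta_n^2=\frac n{2T}\sum_{r=1}^Mp_r\sum_j\sigma_{t_j}^4(\Delta_j-\Delta_{j-r})^2+o(1).
\]
Put $D_n=\sum_rp_r\,d_n(r)^2$. Since $\sigma$ and $1/\sigma$ are bounded and $I_0>0$, there is a constant $\kappa>0$ with
\begin{equation}\label{eq:defect}
\kappa D_n+o(1)\le\nu_h^2-\nu_n^2\le CD_n+o(1)\quad\text{almost surely.}
\end{equation}
This gives $\nu_n^2\le\nu_h^2+o(1)$. Under \eqref{eq:R} we have $D_n\to0$, and Theorem~\ref{th:clt} gives $Z_n\to\nu_hZ$ stably in law.

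\medskip
{\it Necessity of \eqref{eq:R}.} Suppose that $Z_n\to\nu_hZ$ in law. Then \eqref{eq:main} with $U=u=1$ gives $Ee^{-\nu_n^2/2}\to Ee^{-\nu_h^2/2}$. By \eqref{eq:defect} and bounded convergence,
\[
Ee^{-\nu_n^2/2}\ge e^{\kappa D_n/2}Ee^{-\nu_h^2/2}+o(1),
\]
so $D_n\to0$. As $k(0)=1$, there is a constant $\rho\in(0,\frac12)$ such that $p_r\ge1/(CM)$ for $r\le2L$, where $L=\lfloor\rho M\rfloor$. Hence $L^{-1}\sum_{r\le2L}d_n(r)\to0$ by the Cauchy--Schwarz inequality.

The triangle inequality in $\ell^2(\mathbb Z)$ gives $d_n(s)\le d_n(r)+d_n(r+s)$. Averaging over $r\le L$ shows that $\max_{s\le L}d_n(s)\to0$. Since also $d_n(r+s)\le d_n(r)+d_n(s)$, and $M/L$ is bounded, \eqref{eq:R} follows.

\medskip
{\it The sufficient condition.} Expanding the square, and using the weak convergence to $dH$ once more,
\begin{equation}\label{eq:HH}
\frac nT\sum_{j=1}^n\Big(\frac{\Delta_j}{H'(t_j)}-\frac Tn\Big)^2\;\to\;\int_0^T\frac{dH}{(H')^2}-2\int_0^T\frac{dt}{H'}+T=T-\int_0^T\frac{dt}{H'} .
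\end{equation}
If this limit is zero, then $n\sum_{j=1}^n\{\Delta_j-(T/n)H'(t_j)\}^2\to0$. Now \eqref{eq:R} follows from the uniform continuity of $H'$, because $t_j-t_{j-r}=O(M/n)$ for $r\le M$, and the terms with $j\le r$ or $j>n$ contribute only $O(M/n)$ to $d_n(r)^2$. \qed

\end{document}
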